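\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multipliers of the Nevanlinna and Smirnov classes]{Ces\`aro-type operators and Hadamard multipliers on the Nevanlinna and Smirnov classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sequences $(\lambda_n)$ for which the operator $\sum a_nz^n\mapsto\sum\lambda_na_nz^n$ preserves the Nevanlinna class, and all those for which it preserves the Smirnov class. They are the sequences
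\[
\lambda_n=c_1\zeta_1^n+\dots+c_J\zeta_J^n+O(e^{-c\sqrt n}),\qquad |\zeta_j|=1,
\]
where the remainder estimate holds for every $c>0$ in the first case and for some $c>0$ in the second. This answers the Bloch--Nevanlinna question for all coefficient multipliers at once. It also characterizes the Ces\`aro-type operators, of any order and with any complex symbol, that act at the endpoint $p=0$ of the Hardy scale.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_n)_{n\ge0}$ be a complex sequence and let $\beta>0$. For $f(z)=\sum a_nz^n$ analytic in the unit disc $\D$, the Hadamard multiplier and the Ces\`aro-type operator with symbol $\lambda$ are
\[
T_\lambda f(z)=\sum_{n=0}^\infty\lambda_na_nz^n,\qquad
\mathcal C_{\lambda,\beta}f(z)=\sum_{n=0}^\infty\lambda_n\Big(\sum_{k=0}^n\frac{\Gamma(n-k+\beta)}{(n-k)!\,\Gamma(\beta)}a_k\Big)z^n .
\]
When $\lambda_n=\mu_n=\int t^nd\mu(t)$ for a finite positive measure $\mu$ on $[0,1)$, we write $\mathcal C_{\mu,\beta}$. We denote by $(X,Y)$ the set of all $\lambda$ with $T_\lambda X\subset Y$.

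The classical Ces\`aro operator and its versions of order $\beta$ are bounded on $H^p$ for every $0<p<\infty$ (see \cite{A}). Galanopoulos, Girela and Merch\'an \cite{GGM} introduced $\mathcal C_{\mu,1}$ and related its boundedness to Carleson's condition. Blasco and Mas \cite{BM} proved that, for $p\ge1$, the operator $\mathcal C_{\mu,\beta}$ is bounded on the mixed norm space $H(p,q,\gamma)$ exactly when $\mu([r,1))=O((1-r)^\beta)$. They start from the identity
\begin{equation}\label{factor}
\mathcal C_{\lambda,\beta}f=T_\lambda\big((1-z)^{-\beta}f\big).
\end{equation}
Complex symbols with $\beta=1$ are studied in \cite{GG,Sh}.

In this paper we treat the endpoint $p=0$, where the place of $H^p$ is taken by the Nevanlinna class $\NN$ and the Smirnov class $\NN^+$. Since $(1-z)^{-\beta}$ is invertible in both algebras, \eqref{factor} shows that the Ces\`aro problem is now the full multiplier problem: \emph{which Hadamard multipliers preserve bounded characteristic?}

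Special cases of this question are classical. In 1929 Nevanlinna \cite[p.~138]{Ne} asked, following Bloch, whether differentiation preserves bounded characteristic. Frostman \cite{F} showed that it does not, and many further counterexamples are surveyed in \cite{CW}. Hayman \cite{H} proved that integration does not preserve it either. On the positive side, Yanagihara \cite{Y} showed that $(\NN^+,H^p)$ consists of the sequences that are $O(e^{-c\sqrt n})$ for some $c>0$. Nawrocki \cite{Na} found the solid hulls of $\NN$ and $\NN^+$, and \cite{MS} treats multipliers from Nevanlinna-type spaces into $H^p$. In these results only the size of $\lambda_n$ matters. To our knowledge, neither $(\NN,\NN)$ nor $(\NN^+,\NN^+)$ has been described before.

Let $\RR$ be the linear span of the sequences $(\zeta^n)$ with $|\zeta|=1$, which correspond to rotations. Put
\[
\begin{aligned}
\G&=\{\lambda:\lambda_n=O(e^{-c\sqrt n})\text{ for some }c>0\},\\
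\G_\infty&=\{\lambda:\lambda_n=O(e^{-c\sqrt n})\text{ for every }c>0\}.
\end{aligned}
\]
Our main results (Theorems \ref{smirnov} and \ref{nevanlinna}) are
\[
(\NN^+,\NN^+)=(\NN^+,\NN)=\RR+\G,\qquad(\NN,\NN)=\RR+\G_\infty,\qquad(\NN,\NN^+)=\G_\infty .
\]
Thus, apart from finitely many rotations, a multiplier can preserve one of these classes only by sending it into the disc algebra. No fractional integral, of any order, preserves either class. The sequence $e^{-\sqrt n}$ preserves $\NN^+$ but not $\NN$. For $\mathcal C_{\mu,\beta}$, the Carleson condition is replaced by an exponential one which does not involve $\beta$ (Corollary \ref{cesaro}).

The method is to study the boundary values of $T_\lambda(g/S)$, where $S$ is a singular inner function of small mass. The same mass can be used at arbitrarily many scales, by splitting its atoms again and again. This gives a weak-type estimate with an arbitrarily small constant. With that estimate we continue $\lambda$ to the negative integers, up to an error in $\G$, and show that the resulting two-sided sequence has finite spectrum. The use of random signs and rotations goes back to Stein \cite{St} and Sawyer \cite{Sa}, and the conclusion is analogous to Kwapie\'n's description of the operators on $L^0$ \cite{K}.

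The paper has seven sections. Section 2 collects preliminaries and Section 3 contains the weak-type estimate. The two-sided sequence is built in Section 4. Sections 5 and 6 deal with $\NN^+$ and $\NN$, and Section 7 returns to Ces\`aro-type operators.

Throughout, $|E|$ and $\int u$ refer to normalized Lebesgue measure on the circle $\T$, while lengths of arcs are not normalized. Functions in $\NN$ are identified with their radial limits, and $\|\cdot\|_2$ is the norm of $L^2(\T)$. The letter $C$ denotes a constant that may change from line to line.

\section{Preliminaries on the Nevanlinna and Smirnov classes}

Put $f_r(z)=f(rz)$ and $\|f\|_0=\sup_{r<1}\int\log(1+|f_r|)$. This functional is subadditive, and $\NN=\{f:\|f\|_0<\infty\}$. For $f\in\NN$ we have $\int\log(1+|f|)\le\|f\|_0$, with equality precisely when $f\in\NN^+$. We use the following standard facts (see \cite{D,Y}). With the distance $\|f-g\|_0$, the class $\NN^+$ is a complete metric linear space, and convergence in it implies locally uniform convergence. Moreover,
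\begin{equation}\label{coef}
\log^+|a_n|=O(\sqrt n)\quad(f\in\NN),\qquad\log^+|a_n|=o(\sqrt n)\quad(f\in\NN^+).
\end{equation}

For a positive singular measure $\nu$ on $\T$, of mass $\|\nu\|$, let
\[
S_\nu(z)=\exp\Big(-\int\frac{\xi+z}{\xi-z}\,d\nu(\xi)\Big),\qquad X_\nu=\{g/S_\nu:g\in H^2\}\subset\NN .
\]
Boundary values identify $X_\nu$ with the closed subspace $\overline{S_\nu}H^2$ of $L^2(\T)$. This subspace increases with $\nu$. Since $\log(1+|g/S_\nu|)\le\log(1+|g|)-\log|S_\nu|$,
\begin{equation}\label{mass}
\|f\|_0\le\|\nu\|+\int\log(1+|f|)\le\|\nu\|+\|f\|_2,\qquad f\in X_\nu .
\end{equation}

\begin{lem}\label{random}
\begin{enumerate}[(i)]
\item Let $a,b_1,\dots,b_q\in\mathbb C$. The mean of $\log(1+|a+\sum\omega_ib_i|)$ over $\omega\in\T^q$ is at least $\log(1+\max\{|a|,|b_1|,\dots,|b_q|\})$.
\item If $u_1,\dots,u_q$ are measurable on $\T$ and $s>0$, then for some choice of signs
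$|\{\max_i|u_i|>s\}|\le2|\{|\sum\pm u_i|>s\}|$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the subharmonicity of $\log(1+|z|)$ and the identity $|a+\omega b|=|b+\bar\omega a|$. For (ii), at each point at least half of the choices of signs give $|\sum\pm u_i|\ge\max|u_i|$. Now use Fubini's theorem.
\end{proof}

\begin{lem}\label{baire}
Let $U$ be a linear operator on the analytic functions in $\D$, continuous for locally uniform convergence. Suppose that $\{f\in\NN^+:Uf\in\NN\}$ is not meagre in $\NN^+$. Then there are $\eps_0,C_0>0$ such that $\|Uf\|_0\le C_0$ whenever $f\in\NN^+$ and $\|f\|_0\le\eps_0$. In particular $U\NN^+\subset\NN$.
\end{lem}
\begin{proof}
The sets $\{f\in\NN^+:\|Uf\|_0\le k\}$ are closed, so one of them contains a ball. Subadditivity moves the ball to the origin, where it is absorbing.
\end{proof}

The next inequality is of a well-known type (compare \cite{FS}).

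\begin{lem}\label{root}
If $u\ge0$ is continuous on a closed disc with centre $w$ and subharmonic inside, then $u(w)^{1/2}$ is at most $16$ times the area mean of $u^{1/2}$.
\end{lem}
\begin{proof}
Take the disc to be $\D$. Let $z_0$ maximize $(1-|z|)^4u(z)$ and put $\rho=(1-|z_0|)/2$. On $|z-z_0|<\rho$ we have $u\le16u(z_0)$, so
$u(z_0)\le4u(z_0)^{1/2}(\pi\rho^2)^{-1}\int_\D u^{1/2}dA$. Also $u(0)^{1/2}\le4\rho^2u(z_0)^{1/2}$.
\end{proof}

\section{A weak-type estimate with small constant}

In this section and the next we fix $\lambda\in(\NN^+,\NN)$ and write $T=T_\lambda$. Testing on $1/(1-z)$ gives $\limsup|\lambda_n|^{1/n}\le1$, so Lemma \ref{baire} applies. Since $Tf_r=(Tf)_r$, its conclusion extends to $\NN$:
\begin{equation}\label{basic}
\|Tf\|_0\le C_0\qquad\text{if }f\in\NN,\ \|f\|_0\le\eps_0 .
\end{equation}
Taking $f=\eps_0z^n$, we see that $\lambda$ is bounded. By \eqref{mass}, $TX_\nu\subset\NN$ when $\|\nu\|<\eps_0$.

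\begin{lem}\label{cont}
If $\|\nu_k\|\le\eps_0/2$, $f_k\in X_{\nu_k}$ and $\|f_k\|_2\to0$, then $Tf_k\to0$ in measure on $\T$.
\end{lem}
\begin{proof}
For each $A>0$, \eqref{mass} and \eqref{basic} give $\int\log(1+A|Tf_k|)\le C_0$ for large $k$. Hence $\limsup_k|\{|Tf_k|>A^{-1/2}\}|\le C_0/\log(1+A^{1/2})$. Let $A\to\infty$.
\end{proof}

\begin{prop}\label{small}
For every $\kappa>0$ there is $m_\kappa\in(0,\eps_0)$ such that each $m\in(0,m_\kappa]$ admits a number $w>0$ with the following property. If $\nu$ has finite support contained in an arc of length $w$, $\|\nu\|\le m$ and $t\ge1/w$, then
\begin{equation}\label{weak}
|\{|Tf|>e^t\}|\le\frac{\kappa m}{t},\qquad f\in X_\nu,\ \|f\|_2\le1 .
\end{equation}
\end{prop}
\begin{proof}
Suppose that this fails for some $\kappa$. Then there are arbitrarily small $m$ for which no $w$ works. Call such an $m$ bad.

Put $\eps=\eps_0/4$. Let $\mathcal F$ be the set of functions $g/S_\mu$ with $g\in H^2$, $\|g\|_2<\eps$, $\mu$ finitely supported and $\|\mu\|=\eps$. By \eqref{basic},
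\[
\Omega(F):=\int\log(1+|TF|)\le C_0,\qquad F\in\mathcal F .
\]
We obtain a contradiction by finding, for each $F=g/S_\mu\in\mathcal F$, some $F'\in\mathcal F$ with $\Omega(F')\ge\Omega(F)+\kappa\eps/5$.

Choose a bad $m$ smaller than every atom of $\mu$. We can write
\[
\mu=\mu_0+m\sum_{i=1}^q\delta_{\xi_i},\qquad\mu_0\ge0,\quad qm\ge\eps/2,
\]
where the $\xi_i$ may be repeated. There are triples $(\nu_k,f_k,t_k)$ violating \eqref{weak}, with $t_k\to\infty$. After rotating, we may assume that the supports of the $\nu_k$ shrink to $\{1\}$. After adding mass at $1$, we may assume that $\|\nu_k\|=m$. Choose $E_k\subset\{|Tf_k|>e^{t_k}\}$ with $|E_k|=\kappa m/t_k$.

Pick $x_1,\dots,x_q$ independently, with $x_i$ uniform in the arc of measure $t_k^{-1/2}$ centred at $\xi_i$. For $i\ne l$, the expectation of $|x_iE_k\cap x_lE_k|$ is at most $t_k^{1/2}|E_k|^2=o(|E_k|)$. So for large $k$ we can fix the $x_i$ in such a way that $W_k=\bigcup_ix_iE_k$ satisfies
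\[
q|E_k|/2\le|W_k|\le q|E_k| .
\]
Let $\mu^{(k)}$ be the sum of $\mu_0$ and the rotations of $\nu_k$ by $x_1,\dots,x_q$. It has mass $\eps$, and $S_{\mu^{(k)}}\to S_\mu$ on $\T$ off the support of $\mu$. Thus $G_k=g/S_{\mu^{(k)}}$ tends to $F$ in $L^2$. Since $G_k-F\in X_{\mu+\mu^{(k)}}$, Lemma \ref{cont} gives $TG_k\to TF$ in measure.

Fix $\delta>0$ with $q\delta<\eps-\|g\|_2$. For $\omega\in\T^q$, the function
\[
F_{k,\omega}(z)=G_k(z)+\delta\sum_{i=1}^q\omega_if_k(\bar x_iz)
\]
lies in $X_{\mu^{(k)}}$ and has $L^2$ norm less than $\eps$. So it belongs to $\mathcal F$. By Lemma \ref{random}(i), the mean of $\Omega(F_{k,\omega})$ over $\omega$ is at least
\[
\int_{\T\setminus W_k}\log(1+|TG_k|)+|W_k|(t_k+\log\delta).
\]
As $|W_k|\to0$, Fatou's lemma shows that the lower limit of this expression is at least $\Omega(F)+\kappa qm/2\ge\Omega(F)+\kappa\eps/4$. This gives the required $F'$.
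\end{proof}

\begin{cor}\label{maximal}
Let $\nu$ and $t$ be as in Proposition \ref{small}, and let $Y\subset X_\nu$ be a subspace of finite dimension $q$. Outside a set of measure at most $2\kappa m/t$, we have $|Tf|\le qe^t\|f\|_2$ simultaneously for all $f\in Y$.
\end{cor}
\begin{proof}
Let $e_1,\dots,e_q$ be an orthonormal basis of $Y$. Apply \eqref{weak} to $q^{-1/2}\sum\pm e_i$ and use Lemma \ref{random}(ii). We get $\max_i|Te_i|\le q^{1/2}e^t$ outside a set of the stated measure. Now expand $f$ in the basis.
\end{proof}

\section{The two-sided sequence $\sigma$}

In this section $M$ and $h$ are powers of $2$ and $\eps=h/M$. All estimates are asserted for $M$ large in terms of $\eps$, so that fixed powers of $M$ are negligible compared with $e^{h/10}$. We write $\PP_d$ for the trigonometric polynomials of degree at most $d$, and we fix the absolute constants
\[
R=\pi(1+e^{13}),\qquad A=12(R+1)^2 .
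\]

Let $K\in\PP_{hM}$ be the multiple of
\[
\Big(\frac{\sin(Mx/2)}{M\sin(x/2)}\Big)^{2h}
\]
that has mean $1$. The displayed polynomial has at most $2hM$ Fourier coefficients. They add up to $1$, and the largest is its mean. Hence $K(x)\le2hM(\pi/(M|x|))^{2h}$ for $|x|\le\pi$.

Given $s\in\T$, put $\xi_j=se^{2\pi ij/M}$ for $0\le j<M$. Let $\chi_j$ be the convolution of $K$ with the indicator of the arc of length $2\pi/M$ centred at $\xi_j$. Let $J_j$ be the concentric arc of length $2R/M$. Then
\begin{equation}\label{partition}
\chi_j\in\PP_{hM},\qquad\chi_j\ge0,\qquad\sum_j\chi_j=1,\qquad\chi_j\le e^{-24h}\text{ off }J_j .
\end{equation}
Let $\nu_j=A\eps\,\delta_{\xi_j}$, and let $E_j$ be the orthogonal projection of $L^2(\T)$ onto $X_{\nu_j}$.

\begin{lem}\label{approx}
If $\phi\in\PP_{9hM}$ and $|\phi|\le\chi_j$ on $\T$, then $\|\phi-E_j\phi\|_2\le e^{-3h}$.
\end{lem}
\begin{proof}
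Put $d=9hM$, $u=z^d\phi$, $S=S_{\nu_j}$ and $r=e^{-1/M}$. The polynomial $u$ is bounded by $1$ in $\D$. If $\zeta\in\T\setminus J_j$, the harmonic measure of $J_j$ at $r\zeta$ is at most $1/2$, so $|u(r\zeta)|\le e^{-12h}$. If $\zeta\in J_j$, then $|\xi_j-r\zeta|\le(R+1)/M$ and $1-r^2\ge1/M$, so $|S(r\zeta)|\le e^{-12h}$. Therefore
\[
\|\phi-E_j\phi\|_2^2=\sum_{n<d}|\widehat{uS}(n)|^2\le r^{-2d}\int|(uS)_r|^2\le e^{18h-24h}.\qedhere
\]
\end{proof}

For $A\eps<\eps_0$ and a trigonometric polynomial $g$, define
\[
V_{M,h,s}\,g=\sum_jTE_j(\chi_jg)\in\NN .
\]
We say that $(M',h')$ is \emph{adjacent} to $(M,h)$ if it is one of $(M,h)$, $(M,2h)$, $(2M,2h)$.

\begin{lem}\label{compare}
There is $\eps_*>0$ such that the following holds when $\eps\le\eps_*$. Let $(M',h')$ be adjacent to $(M,h)$ and let $s,s'\in\T$. Outside a set of measure at most $1/100$,
\begin{gather}
|TE_j\phi|\le e^{3h/2}\|\phi\|_2\quad\text{for all }j\text{ and all }\phi\in\PP_{9hM},\label{size}\\
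|V_{M,h,s}z^n-V_{M',h',s'}z^n|\le e^{-h}\quad\text{for }|n|\le4hM .\label{close}
\end{gather}
\end{lem}
\begin{proof}
Primes denote objects attached to $(M',h',s')$. Consider the spaces
\[
Y_j=E_j\PP_{9hM},\qquad Y_i'=E_i'\PP_{9hM},\qquad Y_j+Y_i'\ \text{ when }J_j\cap J_i'\ne\emptyset .
\]
There are at most $C_*M$ of them, with $C_*$ absolute. Each has dimension at most $38hM$. Each lies in some $X_\nu$, where $\nu$ has at most two atoms, has mass at most $3A\eps$, and is carried by an arc of length $2R/M$.

Take $\kappa=1/(600AC_*)$ and $\eps_*=m_\kappa/(3A)$. Apply Corollary \ref{maximal} with $m=3A\eps$ and $t=h$. Outside a set of measure at most $C_*M\cdot6\kappa A\eps/h=1/100$, we get $|Tf|\le e^{3h/2}\|f\|_2$ for every $f$ in each of these spaces. This proves \eqref{size}.

Next, with $\phi_{ji}=\chi_j\chi_i'z^n\in\PP_{9hM}$,
\[
V_{M,h,s}z^n-V_{M',h',s'}z^n=\sum_{j,i}T(E_j\phi_{ji}-E_i'\phi_{ji}).
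\]
If $J_j$ meets $J_i'$, then $E_j\phi_{ji}-E_i'\phi_{ji}\in Y_j+Y_i'$ has norm at most $2e^{-3h}$, by Lemma \ref{approx}. Otherwise $|\phi_{ji}|\le e^{-24h}$, and we estimate the two terms separately. The sum is at most $4M^2e^{3h/2-3h}\le e^{-h}$.
\end{proof}

From now on $s=1$. We decrease $\eps_*$ so that $(A+R)\eps_*<\eps_0$. Call an index $j$ \emph{active} at $\zeta\in\T$ if
\[
\max_{|n|\le4hM}|TE_j(\chi_jz^n)(\zeta)|>e^{-h}.
\]

\begin{lem}\label{count}
Let $\eps\le\eps_*$. Outside a set of measure at most $1/10$, no more than $20C_0/\eps$ indices are active.
\end{lem}
\begin{proof}
Let $f=\sum_{|n|\le4hM}\pm E_j(\chi_jz^n)$. By Lemma \ref{approx}, $|f|\le9hM\chi_j+u$ with $\|u\|_2\le9hMe^{-3h}$. From \eqref{mass} and \eqref{partition},
\[
\|e^{2h}f\|_0\le A\eps+3h|J_j|+o(1)\le(A+R)\eps+o(1)\le\eps_0 .
\]
So \eqref{basic} gives $|\{|Tf|>e^{-h}\}|\le C_0/h$. By Lemma \ref{random}(ii), each $j$ is active on a set of measure at most $2C_0/h$. The mean number of active indices is therefore at most $2C_0/\eps$.
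\end{proof}

Let $\mathcal A$ be the Banach algebra of functions on $\T$ with
\[
\|\psi\|_{\mathcal A}=\sum_{n\in\mathbb Z}|\hat\psi(n)|e^{|n|^{2/3}}<\infty .
\]
Its maximal ideal space is $\T$, and it is regular \cite{Do}.

\begin{prop}\label{sigma}
There are a sequence $(\sigma_n)_{n\in\mathbb Z}$ and a finite set $Z\subset\T$ such that
\begin{enumerate}[(i)]
\item $(\lambda_n-\sigma_n)_{n\ge0}\in\G$;
\item $\log^+|\sigma_n|=o(\sqrt{|n|})$ as $|n|\to\infty$;
\item $\langle\sigma,\psi\rangle:=\sum_n\sigma_n\hat\psi(n)=0$ for every $\psi\in\mathcal A$ that vanishes near $Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\eps\le\eps_*$ and put $v_n^{M,h}(\zeta)=\zeta^{-n}(V_{M,h,1}z^n)(\zeta)$. Since $T$ commutes with rotations,
\[
(V_{M,h,s}z^n)(\zeta)=\zeta^nv_n^{M,h}(\bar s\zeta).
\]
Integrate \eqref{close} in $s'$. For adjacent parameters, we find that
\begin{equation}\label{pairs}
\max_{|n|\le4hM}|v_n^{M,h}(\zeta)-v_n^{M',h'}(\zeta')|\le e^{-h}
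\end{equation}
for all $(\zeta,\zeta')\in\T^2$ outside a set of measure at most $1/100$.

Call $\zeta$ \emph{typical} if \eqref{pairs}, with $(M',h')=(M,h)$, holds for all $\zeta'$ outside a set of measure at most $1/10$. The typical points have measure at least $9/10$. So we can choose a typical point $\zeta_{M,h}$ at which \eqref{size} holds and at most $20C_0/\eps$ indices are active. Set
\[
\sigma_n^{M,h}=v_n^{M,h}(\zeta_{M,h}).
\]
Suppose that $(M',h')$ is adjacent to $(M,h)$ and $h'/M'\le\eps_*$. Since $(9/10)^2>1/100$, typicality and \eqref{pairs} give
\[
|\sigma_n^{M,h}-\sigma_n^{M',h'}|\le3e^{-h},\qquad|n|\le4hM .
\]
With $(M',h')=(2M,2h)$, this shows that $\sigma_n=\lim_{M\to\infty}\sigma_n^{M,\eps M}$ exists and that
\begin{equation}\label{limit}
|\sigma_n-\sigma_n^{M,h}|\le4e^{-h},\qquad|n|\le4hM .
\end{equation}
With $(M',h')=(M,2h)$, it shows that $\sigma_n$ does not depend on $\eps$.

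For fixed $\eps$, the intervals $[hM,4hM]$ cover all large integers. If $|n|$ lies in such an interval, then $\sqrt{\eps|n|}/2\le h\le\sqrt{\eps|n|}$. If also $n>0$, then $\chi_jz^n\in H^2$ is fixed by $E_j$, so $\sigma_n^{M,h}=\lambda_n$. Thus \eqref{limit} gives (i). By \eqref{size} we have $|\sigma_n^{M,h}|\le Me^{3h/2}$, so $|\sigma_n|\le e^{2\sqrt{\eps|n|}}$ for large $|n|$. As $\eps$ can be arbitrarily small, (ii) follows.

For (iii), fix $\eps$. The sets $\{\overline{\zeta_{M,h}}\,\xi_j: j\text{ active at }\zeta_{M,h}\}$ have bounded cardinality. Along a subsequence they converge to a finite set $Z$, possibly empty. Let $\psi\in\mathcal A$ vanish near $Z$, and put
\[
g(z)=\sum_{|n|\le4hM}\hat\psi(n)\big(\overline{\zeta_{M,h}}\,z\big)^n .
\]
By \eqref{limit},
\[
\sum_jTE_j(\chi_jg)(\zeta_{M,h})=\sum_{|n|\le4hM}\hat\psi(n)\sigma_n^{M,h}\longrightarrow\langle\sigma,\psi\rangle .
\]
The inactive indices contribute at most $Me^{-h}\|\psi\|_{\mathcal A}$. If $j$ is active and $M$ is large, then $\psi$ vanishes on $\overline{\zeta_{M,h}}J_j$, and so
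\[
\|\chi_jg\|_2\le\big(e^{-24h}+e^{-(4hM)^{2/3}}\big)\|\psi\|_{\mathcal A}.
\]
Since $hM=h^2/\eps$, \eqref{size} shows that these terms also tend to $0$.
\end{proof}

\section{Multipliers of the Smirnov class}

The following lemma belongs to the circle of ideas in \cite{At}. We give a proof.

\begin{lem}\label{poles}
Let $\sigma$ satisfy (ii) and (iii) of Proposition \ref{sigma}, and suppose that $\sup_{n\ge0}|\sigma_n|<\infty$. Then $\sigma_n=\sum_{\zeta\in Z}c_\zeta\zeta^n$ for suitable constants $c_\zeta$.
\end{lem}
\begin{proof}
For $|w|\ne1$ let $\Sigma(w)=\langle\sigma,(1-wz)^{-1}\rangle$. This equals $\sum_{n\ge0}\sigma_nw^n$ for $|w|<1$, and $-\sum_{n<0}\sigma_nw^n$ for $|w|>1$.

Let $w_0\in\T$ with $\bar w_0\notin Z$. By regularity, there are $\psi,b\in\mathcal A$ such that $\psi=1$ near $Z$ and $b(z)(1-w_0z)=1$ on the support of $\psi$. For $w$ close to $w_0$,
\[
\Sigma(w)=\langle\sigma,\psi(1-wz)^{-1}\rangle=\sum_{k\ge0}(w-w_0)^k\langle\sigma,\psi z^kb^{k+1}\rangle .
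\]
Hence $\Sigma$ is analytic on the sphere outside $\{\bar\zeta:\zeta\in Z\}$, and $\Sigma(\infty)=0$. It remains to show that each singularity $w_0$ is at most a simple pole.

By (ii), for every $\delta>0$ we have $\log^+|\Sigma(w)|\le C_\delta+\delta/\big||w|-1\big|$ near $\T$. Apply Lemma \ref{root} on the disc with centre $w$ and radius $|w-w_0|/2$. We get
\[
\log^+|\Sigma(w)|=o(1/|w-w_0|),\qquad w\to w_0 .
\]
So, for large $|x|$,
\[
\Sigma\Big(w_0\frac{x-i}{x+i}\Big)=G(x)+O(1/x),
\]
where $G$ is entire of exponential type zero. The bound $|\Sigma(w)|\le C/(1-|w|)$ in $\D$ gives $|G(x)|\le C|x+i|^2/\operatorname{Im}x$ for $\operatorname{Im}x\ge1$ and $|x|$ large. Thus $G$ has polynomial growth on a line, and it is a polynomial by the Phragm\'en--Lindel\"of principle. Since $G(iy)=O(y)$ as $y\to+\infty$, its degree is at most $1$.
\end{proof}

\begin{thm}\label{smirnov}
For a complex sequence $\lambda$, the following statements are equivalent.
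\begin{enumerate}[(i)]
\item $T_\lambda\NN^+\subset\NN^+$.
\item $T_\lambda\NN^+\subset\NN$.
\item There are $c>0$ and finitely many $c_j\in\mathbb C$, $\zeta_j\in\T$ such that
\[
\lambda_n=\sum_jc_j\zeta_j^n+O(e^{-c\sqrt n}).
\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Longrightarrow$ (ii) is trivial.

(ii) $\Longrightarrow$ (iii) We saw in Section 3 that $\lambda$ is bounded. Apply Proposition \ref{sigma} and Lemma \ref{poles}.

(iii) $\Longrightarrow$ (i) Rotations preserve $\NN^+$. By \eqref{coef}, a sequence in $\G$ maps $\NN^+$ into the absolutely convergent Taylor series.
\end{proof}

\section{Multipliers of the Nevanlinna class}

To find $(\NN,\NN)$, we must exclude multipliers whose exact rate of decay is $e^{-\gamma\sqrt n}$. Until the end of the proof of Proposition \ref{exclude}, assume that
\begin{equation}\label{hyp}
\lambda\in(\NN,\NN),\qquad0<\gamma:=\liminf_{n\to\infty}\frac{\log(1/|\lambda_n|)}{\sqrt n}<\infty .
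\end{equation}
Write $T=T_\lambda$ and $h=\sqrt n$. All parameters are fixed before $n\to\infty$. Put
\[
m=\gamma^2/2,\qquad S(z)=\exp\Big(-m\frac{1+z}{1-z}\Big),\qquad Ug=T(g/S^2).
\]
For $n\ge1$ the Taylor coefficients of $1/S$ are $F_n=e^m\sum_{l=1}^n\binom{n-1}{l-1}(2m)^l/l!$. They are positive, and Stirling's formula gives
\begin{equation}\label{Fn}
\log F_n=(1+o(1))\sqrt{8mn}=(2\gamma+o(1))\sqrt n .
\end{equation}
By Lemma \ref{baire}, there are $\eps_1,C_0>0$ such that $\|Ug\|_0\le C_0$ when $g\in\NN^+$ and $\|g\|_0\le\eps_1$.

\begin{lem}\label{linear}
Let $C_1=8C_0/\eps_1$.
\begin{enumerate}[(i)]
\item For $0<a\le\eps_1$ and $t\ge t(a)$, we have $|\{|Ug|>e^t\}|\le C_1a/t$ whenever $g\in\NN^+$ and $\|g\|_0\le a$.
\item Let $\tau>0$, and let $Y_n\subset H^2$ be subspaces of dimension $n^{O(1)}$. Outside a set of measure $o(1/h)$, we have $|Ug|\le e^{\tau h}\|g\|_2$ for all $g\in Y_n$.
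\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose not, and let $q=\lfloor\eps_1/a\rfloor$. We can find $g_1,\dots,g_q$ with $\|g_i\|_0\le a$, numbers $t_i$ with $t_{i+1}\ge3t_i$, and sets $E_i\subset\{|Ug_i|>e^{t_i}\}$ of measure $C_1a/t_i$. The disjoint sets $E_i\setminus\bigcup_{l>i}E_l$ have measure at least $|E_i|/2$. Apply Lemma \ref{random}(i) to $U(\sum\omega_ig_i)$. It gives $C_0\ge qC_1a/2\ge2C_0$, a contradiction.

(ii) Argue as in Corollary \ref{maximal}, applying (i) to $aq^{-1/2}\sum\pm e_i$ with $q=\dim Y_n$ and $t=\tau h/2$. For large $n$ the exceptional set has measure at most $4C_1a/(\tau h)$, and $a$ is arbitrary.
\end{proof}

\begin{lem}\label{localize}
Let $c=\min\{1,\gamma/2\}$. There are $C_2>0$ and, for large $n$, functions $\Gamma_n\in H^\infty$ such that $|\Gamma_n|\le2$, $|\Gamma_n(e^{ix})|\le e^{-ch}$ for $C_2/h\le|x|\le\pi$, and
\[
|U((z^n-\Gamma_n)g)|\le e^{-ch}\|g\|_2,\qquad g\in H^2 .
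\]
\end{lem}
\begin{proof}
Let $D=\lceil h\rceil$ and let $B$ be a large constant. By \cite[Theorem 1.4.2]{Ho}, there is a smooth periodic function $0\le\psi\le1$ with $\psi=0$ for $|x|\le B/h$, $\psi=1$ for $2B/h\le|x|\le\pi$, and $|\psi^{(i)}|\le(CDh/B)^i$ for $i\le D$.

On $\T$ we have $S^{-2}=\exp(2im\cot(x/2))$. Cauchy's estimates on discs of radius $B/(2h)$ and Leibniz's rule give
\[
|(\psi S^{-2})^{(D)}|\le(Cn/B)^De^{Cmh/B}\le(n/50)^D,
\]
provided $B$ is large in terms of $m$. So the Fourier partial sum $\Psi$ of $\psi S^{-2}$ of order $\lfloor n/2\rfloor$ satisfies $|\Psi-\psi S^{-2}|\le e^{-h}$.

Put $\Gamma_n=z^n(1-S^2\Psi)$ and $C_2=2B$. The bounds on $\Gamma_n$ follow. Finally, $U((z^n-\Gamma_n)g)=T(z^n\Psi g)$. The function $z^n\Psi g$ has norm at most $2\|g\|_2$ and has only frequencies $k\ge n/2$. Use \eqref{hyp} and the Cauchy--Schwarz inequality.
\end{proof}

The point of the next proposition is that $b$ is arbitrary. Its last step is in the spirit of Ostrowski's overconvergence theorem.

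\begin{prop}\label{high}
For every $b>0$ there is $\delta>0$ such that, for all large $n$,
\begin{equation}\label{star}
|\{|U(z^ng)|>e^{-\delta\sqrt n}\}|\le\frac b{\sqrt n},\qquad g\in H^2,\ \|g\|_2\le1 .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: one value of $b$.} Choose $\delta_0>0$ with $2\delta_0<c$ and $C_2\delta_0\le\eps_1$. By Lemma \ref{localize}, uniformly in $g$,
\[
\|e^{2\delta_0h}\Gamma_ng\|_0\le2\delta_0C_2/\pi+o(1)\le C_2\delta_0 .
\]
Lemma \ref{linear}(i) with $t=\delta_0h/2$ gives $|U(\Gamma_ng)|\le e^{-3\delta_0h/2}$ outside a set of measure at most $2C_1C_2/h$. Hence \eqref{star} holds with $b_0=2C_1C_2$ and $\delta_0$.

\emph{Step 2: an auxiliary polynomial.} Given $b$, choose an integer $K\ge4$ with $b_0/\sqrt K\le b/20$. Put
\[
u_k=U(z^{n+k}),\qquad p_\zeta(w)=\sum_{0\le k<Kn}u_k(\zeta)w^k .
\]
Apply Step 1 with $Kn$ in place of $n$, together with Lemma \ref{random}(ii). Outside a set $X$ of measure at most $b/(10h)$,
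\begin{equation}\label{tail}
|u_k|\le e^{-\delta_0h},\qquad Kn\le k\le2Kn .
\end{equation}
Fix $\eta_0\in(0,1/50)$ with $2K\eta_0<\delta_0$ and $40K\eta_0^2\le\eps_1$. For $y=\eta/h$, with $0<\eta\le\eta_0$ fixed, let
\[
B_\zeta(y)=\{\xi\in\T:|p_\zeta(e^y\xi)|>e^{ny}\}.
\]
We claim that, after a set of measure $o(1/h)$ is added to $X$,
\begin{equation}\label{fubini}
\int_{\zeta\in\T\setminus X}|B_\zeta(y)|\le C_3Ky/h,\qquad C_3=80C_1(C_2+1).
\end{equation}

Let $L=\lceil1/y\rceil$ and $D=\lfloor Kny\rfloor$, and define
\[
Q(x)=x^{Kn}\Big(\frac{1-x^L}{L(1-x)}\Big)^D,\qquad q(x)=\frac{1-Q(x)}{1-x}=\sum_{k<2Kn}q_kx^k .
\]
The polynomial $Q$ has nonnegative coefficients with sum $1$. So $0\le q_k\le1$, and $q_k=1$ for $k<Kn$. On $|x|=e^y$ we have $|q|\le2Kne^{2K\eta h}$ and $|Q|\le e^{D+1}(9y/|1-x|)^D$. The second bound gives $|q|\le4/y$ when $|\arg x|\ge50y$.

For $|w|=e^y$ put $g_w(z)=\Gamma_n(z)q(wz)$. By \eqref{tail} and Lemma \ref{localize},
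\[
|p_\zeta(w)-Ug_w(\zeta)|\le2,\qquad\zeta\notin X .
\]
On $\T$ we have $|g_w|\le n^2$, except on the arc of length $100y$ centred at $\bar w/|w|$. On that arc, $|g_w|\le n^2e^{2K\eta h}$.

If $|\arg w|>(C_2+1)/h$, then $|\Gamma_n|\le e^{-ch}$ on this arc, so $|g_w|\le n^2$ everywhere. All the $g_w$ lie in one space of dimension $2Kn$. By Lemma \ref{linear}(ii), outside a single set of measure $o(1/h)$ we have $|Ug_w|\le n^2e^{\eta h/2}$ for all these $w$.

For each remaining $w$ we have $\|n^{-3}g_w\|_0\le40K\eta^2$. Lemma \ref{linear}(i) with $t=\eta h/2$ gives $|Ug_w|\le n^3e^{\eta h/2}$ outside a set of measure at most $80C_1Ky$. Since $ny=\eta h$, integration over these $w$ proves \eqref{fubini}.

\emph{Step 3: lowering the growth of $p_\zeta$.} Put $J=20C_3K/b$. There is $\theta=\theta(J)\in(0,1)$ with the following property. If $y$ is small and $B\subset\T$ satisfies $|B|\le Jy$, then in the annulus $e^y<|w|<e^{2y}$ the set $e^y(\T\setminus B)$ has harmonic measure at least $3\theta$ at every point of $|w|=e^{3y/2}$. This follows from the Poisson kernel of a strip.

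Choose an integer $I$ with $(1-\theta)^IK\le2$, and set
\[
y_i=2^{-i}\eta_0/h\quad(0\le i\le2I),\qquad\tau=4^{-I}\eta_0/2 .
\]
Add to $X$ the sets of measure $o(1/h)$ needed for \eqref{fubini} with $y=y_1,\dots,y_{2I}$. By Lemma \ref{linear}(ii), we may also arrange that $|p_\zeta|\le e^{\tau h}$ on $\T$ for $\zeta\notin X$. Now sum \eqref{fubini} and use Chebyshev's inequality. After adding one more set of measure at most $b/(10h)$, we have
\[
\sum_{i=1}^{2I}|B_\zeta(y_i)|/y_i\le IJ,\qquad\zeta\notin X .
\]
Fix such a $\zeta$. At least $I$ of the indices $1\le i\le2I$ satisfy $|B_\zeta(y_i)|\le Jy_i$. Call them good.

Define
\[
\alpha(y)=\frac1y\log^+\max_{|w|=e^y}|e^{-\tau h}p_\zeta(w)| .
\]
By the three circles theorem, $\alpha$ is nondecreasing. Also $\alpha\le Kn$, because $\deg p_\zeta<Kn$. Suppose that $\alpha(y_{2I})>2n$, and let $y=y_i$ with $i$ good. The subharmonic function
\[
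\log|e^{-\tau h}p_\zeta(w)|-\alpha(2y)\log|w|
\]
is nonpositive on $e^y\le|w|\le e^{2y}$. On $e^y(\T\setminus B_\zeta(y))$ it is at most $-\alpha(2y)y/2$. The two-constants theorem gives
\[
\alpha(y)\le\alpha(3y/2)\le(1-\theta)\alpha(2y).
\]
Using this at $I$ good indices, we get $\alpha(y_{2I})\le(1-\theta)^IKn\le2n$, a contradiction.

So $\alpha(y_{2I})\le2n$. Cauchy's estimate now yields
\[
|u_k(\zeta)|\le e^{\tau h-ny_{2I}}=e^{-\tau h},\qquad3n\le k<Kn .
\]
Finally, for $\|g\|_2\le1$ write $z^{4n}g=\sum_{3n\le k<Kn}c_kz^{n+k}+z^{(K+1)n}g_1$, and apply Step 1 to the last term. We obtain $|U(z^{4n}g)|\le e^{-\tau h/2}$ outside a set of measure at most $(b/4+o(1))/h$. This implies \eqref{star} for all large indices, with $\delta=\tau/5$.
\end{proof}

\begin{lem}\label{majorant}
There is a positive harmonic function $P$ in $\D$ such that
\[
\log|T(z^k/S)|\le P+2\log(k+1)\quad(k\ge0),\qquad\limsup_{|z|\to1}(1-|z|)P(z)\le\gamma^2/4 .
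\]
\end{lem}
\begin{proof}
Let $g_k=\eps_1z^kS/(2(k+1)^2)$ and $W=\sup_k\log(1+|Ug_k|)$. The function $W$ is continuous and subharmonic. Finite sums $\sum\omega_kg_k$ are bounded by $\eps_1$, so Lemma \ref{random}(i) shows that the circle means of $W$ are at most $C_0$. Let $P$ be the least harmonic majorant of $W$. It is the Poisson integral of a positive measure $\nu$, and $\int(P-W)(r\zeta)\to0$ as $r\to1$.

By \eqref{hyp} and \eqref{Fn}, $|\lambda_nF_{n-k}|\le e^{(\gamma+o(1))\sqrt n}$ uniformly in $k\le n$. Hence
\[
W(z)\le\frac{\gamma^2/4+o(1)}{1-|z|}.
\]
Given $\xi\in\T$, there are $\zeta_r\in\T$ with $|\zeta_r-\xi|=o(1-r)$ and $(P-W)(r\zeta_r)=o(1/(1-r))$. It follows that $2\nu(\{\xi\})\le\gamma^2/4$. By dominated convergence, $\limsup_{z\to\xi}(1-|z|)P(z)\le2\nu(\{\xi\})$ for each $\xi$. Compactness gives the second assertion, and adding a constant to $P$ gives the first.
\end{proof}

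\begin{prop}\label{exclude}
No sequence satisfies \eqref{hyp}.
\end{prop}
\begin{proof}
Put $A=40\gamma$, $r=1-A/h$ and $j=\lfloor\eta h\rfloor$, where $\eta>0$ will be chosen small. Let
\[
G(z)=\Big(\frac{1-r}{1-rz}\Big)^j=\sum_kc_kz^k,\qquad f=G/S .
\]
Then $c_k\ge0$, $\sum c_k=1$, $\sum kc_k\le\eta n/A$ and $\sum(k+1)^2c_k=O(n^2)$. The indices $k\le2\eta n/A$ carry at least half of $\sum c_k$. So \eqref{Fn} gives
\begin{equation}\label{lower}
\log\hat f(n)\ge2\gamma h(1-2\eta/A)-o(h)=2\gamma h-\eta h/10-o(h).
\end{equation}

We next show that $Tf=U(GS)$ is small on most of $\T$. Let
\[
y=\frac{16A^2j}{mn},\qquad k_0=\Big\lfloor\frac{mn}{32A^2}\Big\rfloor .
\]
On $|z|=e^{-y}$ we have $|G|\le3^{-j}$ if $|1-z|\ge4A/h$, and $|S|\le e^{-j}$ otherwise. Since $k_0y\le j/2$, splitting the Taylor series of $GS$ at $k_0$ gives
\[
GS=g_1+z^{k_0}g_2,\qquad\|g_1\|_2\le e^{-j/2},\quad\|g_2\|_2\le1 .
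\]
Note that $k_0$ does not depend on $\eta$. Choose $b$ so that $b/\sqrt{k_0}\le\gamma/(16h)$ for large $n$, and take $\delta$ from Proposition \ref{high}. Then fix $\eta<A/4$ so small that $j\le\delta\sqrt{k_0}$ for large $n$. Apply Proposition \ref{high} to $z^{k_0}g_2$ and Lemma \ref{linear}(ii) to $g_1$. We get $|Tf|\le e^{-j/4}$ on $\T$ outside a set $X$ with $|X|\le\gamma/(8h)$.

By Lemma \ref{majorant}, $\log|Tf|\le P+C\log n$ in $\D$. At points with $1-|z|=\gamma/(2h)$, the harmonic measure of $X$ is at most $1/2$. Apply the two-constants theorem to the bounded function $e^{-P-i\tilde P}\,Tf$, where $\tilde P$ is a harmonic conjugate of $P$. At these points it gives
\[
\log|Tf(z)|\le P(z)+C\log n-j/8\le\gamma h/2-\eta h/8+o(h).
\]
By Cauchy's estimate, $\log|\lambda_n\hat f(n)|\le\gamma h-\eta h/8+o(h)$. Together with \eqref{lower}, this yields
\[
\log|\lambda_n|\le-(\gamma+\eta/40)\sqrt n+o(\sqrt n),
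\]
which contradicts the definition of $\gamma$.
\end{proof}

\begin{thm}\label{nevanlinna}
We have $(\NN,\NN)=\RR+\G_\infty$ and $(\NN,\NN^+)=\G_\infty$.
\end{thm}
\begin{proof}
Rotations preserve $\NN$, and by \eqref{coef} a sequence in $\G_\infty$ maps $\NN$ into the absolutely convergent Taylor series. This gives both inclusions $\supset$.

Let $\lambda\in(\NN,\NN)$. By Theorem \ref{smirnov}, $\lambda=\rho+\lambda'$ with $\rho\in\RR$ and $\lambda'\in\G$. Then $\lambda'\in(\NN,\NN)$, and Proposition \ref{exclude} gives $\lambda'\in\G_\infty$.

If moreover $\lambda\in(\NN,\NN^+)$, then $T_\rho$ maps $\exp\frac{1+z}{1-z}$ into $\NN^+$. If $\rho\ne0$, the image grows like $e^{2/(1-r)}$ along some radius. This is impossible in $\NN^+$, by \eqref{coef}. So $\rho=0$.
\end{proof}

\section{Ces\`aro-type operators at the endpoint $p=0$}

\begin{cor}\label{cesaro}
Let $\beta>0$ and $X,Y\in\{\NN,\NN^+\}$. Then $\mathcal C_{\lambda,\beta}X\subset Y$ if and only if $\lambda$ belongs to the class $(X,Y)$ described in Theorems \ref{smirnov} and \ref{nevanlinna}. For a finite positive measure $\mu$ on $[0,1)$, put
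\[
\ell=\limsup_{r\to1}(1-r)\log\mu([r,1)).
\]
Then $\mathcal C_{\mu,\beta}$ preserves $\NN^+$ if and only if $\ell<0$, and it preserves $\NN$ if and only if $\ell=-\infty$.
\end{cor}
\begin{proof}
The first assertion follows from \eqref{factor}. The mean of $|\sum c_j\zeta_j^n|^2$ over $n$ is $\sum|c_j|^2$ when the $\zeta_j$ are distinct. So a sequence in $\RR+\G$ that tends to zero has no component in $\RR$. This applies to $(\mu_n)$.

If $\mu_n=O(e^{-c\sqrt n})$, use $\mu([r,1))\le r^{-n}\mu_n$ with $n=\lfloor c^2/(4(1-r)^2)\rfloor$ to get $\ell\le-c^2/4$. Conversely, if $\mu([r,1))\le Ce^{-a/(1-r)}$, then
\[
\mu_n=n\int_0^1r^{n-1}\mu([r,1))\,dr\le Cne^{-2\sqrt{a(n-1)}}.\qedhere
\]
\end{proof}

\begin{cor}
Suppose that $\limsup|\lambda_n|^{1/n}\le1$ and $\lambda\notin\RR+\G$. Then $T_\lambda f\notin\NN$ for all $f$ in a residual subset of $\NN^+$. In particular, there is $f=\sum a_nz^n\in\NN^+$ such that $\sum(n+1)^\alpha a_nz^n\notin\NN$ for every rational $\alpha\ne0$.
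\end{cor}
\begin{proof}
Combine Lemma \ref{baire} with Theorem \ref{smirnov}, and intersect countably many residual sets.
\end{proof}

\begin{rem}
This rigidity disappears when any power growth of the characteristic is allowed. Put $M_0(f,r)=\int\log(1+|f_r|)$. For $\gamma>0$ and $0<q\le\infty$, define $H(0,q,\gamma)$ by the condition $(1-r)^\gamma M_0(f,r)\in L^q(dr/(1-r))$. Every $\mathcal C_{\mu,\beta}$ preserves this class. Indeed,
\[
|\mathcal C_{\mu,\beta}f(z)|\le C|1-z|^{-\beta}\sup_{0\le t\le1}|f(tz)| .
\]
Let $r_k=1-2^{-k}$. Harnack's inequality, applied to the Poisson integrals of $\log(1+|f|)$ on the circles $|z|=r_i$, gives
\[
M_0(\mathcal C_{\mu,\beta}f,r_k)\le C+C\sum_{i\le k+1}M_0(f,r_i).
\]
It remains to multiply by $2^{-k\gamma}$ and use the discrete Hardy inequality.
\end{rem}

\end{document}
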